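\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}

\begin{document}

\title{Signed triangulations and fundamental groups of rational line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerville-Ball\'e and Viu-Sos found Zariski pairs of line arrangements which are defined over $\QQ$ and have only double and triple points. We prove that, under the same two restrictions, one combinatorics on $n$ lines can carry exponentially many pairwise non-isomorphic fundamental groups. These groups are told apart by finite $2$-groups of class three. The order of growth and the nilpotency class are optimal. Our arrangements come from triangulated $3$-manifolds with a sign on each edge.

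We also prove that the homotopy type of the complement is combinatorial when there are only double and triple points and the triple points lie on the sides of a triangle of the arrangement, away from its vertices. In particular, the two members of the Zariski pair of $13$ lines of Guerville-Ball\'e and Viu-Sos have homotopy equivalent complements.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finite set of lines in $\CC\PP^2$. We write $M(\A)$ for its complement, $G_\A$ for the fundamental group of $M(\A)$, and $\gamma_k$ for the terms of the lower central series. Two arrangements form a \emph{Zariski pair} if they have the same combinatorics (intersection lattice) and no homeomorphism of $\CC\PP^2$ maps one to the other.

Rybnikov~\cite{Ryb} gave the first such pair. It has only double and triple points and is distinguished by $G_\A/\gamma_4$, but it has no real equations. Many later examples, such as those of~\cite{ACCM05,ACGM,Gue22}, consist of Galois conjugate arrangements, whose groups have the same finite quotients. Guerville-Ball\'e and Viu-Sos~\cite{GV} obtained the first Zariski pairs over $\QQ$, by means of a topological invariant called the chamber weight. Their main example has $13$ lines and only double and triple points. The chamber weight does not decide whether the groups differ. With Artal, they showed by computer that the groups do differ for a degeneration of this example with two points of multiplicity five~\cite{AGV}. To our knowledge, no real pair with only double and triple points was known to have different groups.

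Our first result keeps the field and the multiplicities of~\cite{GV}. It replaces pairs by exponentially large families, and the embedded topology by a small quotient of the group.

\begin{thmi}\label{thm:A}
There is $c>0$ such that, for every large $n$, there exist at least $2^{cn}$ arrangements of $n$ lines which are defined over $\QQ$, have only double and triple points, have the same combinatorics, and have pairwise non-isomorphic fundamental groups. More precisely, the pro-$2$ completions of their groups $G_\A/\gamma_4$ are pairwise non-isomorphic.
\end{thmi}

Up to the value of $c$, this statement is optimal. Arrangements with only double points have abelian groups. The quotient $G_\A/\gamma_3$ is determined by the combinatorics~\cite{Ryb,MS}. Finally, a combinatorics on $n$ lines carries at most $27^n$ groups, whatever the field of definition and the multiplicities (Remark~\ref{rmk:upper}).

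In the examples of~\cite{GV}, all the multiple points lie on three lines. Our second result shows that no pair as in Theorem~\ref{thm:A} can be obtained in that way.

\begin{thmi}\label{thm:B}
Let $\A$ have only double and triple points. Assume that three of its lines meet pairwise in double points and together contain all the triple points. If $\A'$ has the same combinatorics as $\A$, then $M(\A)$ and $M(\A')$ are homotopy equivalent, by a map which preserves the homology classes of the meridians.
\end{thmi}

Thus the pair of $13$ lines of~\cite{GV} is a Zariski pair with homotopy equivalent complements. Pairs with this property were first built by Guerville-Ball\'e~\cite{Gue20}. His smallest example has $14$ lines, a point of multiplicity five, and equations over $\QQ(\sqrt5)$.

The proof of Theorem~\ref{thm:A} follows Rybnikov's plan (see also~\cite{ACCM07}): one first controls an isomorphism in homology, and then finds an obstruction modulo $\gamma_4$. We use Zaslavsky's signed graphic arrangements~\cite{Zas}, and the maps from an arrangement group to free groups studied by Cohen, Falk and Randell~\cite{CFR}. The obstruction comes from the classical five-term relation between cross-ratios. The proof of Theorem~\ref{thm:B} starts from the presentations of Randell~\cite{Ran82} and Libgober~\cite{Lib}. Neither proof uses a computer.

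Section~\ref{sec:def} defines the arrangements and states the invariance theorem behind Theorem~\ref{thm:A}. Section~\ref{sec:ZP} contains the applications to Zariski pairs. The invariance theorem is proved in Section~\ref{sec:proofA}, and Theorem~\ref{thm:B} in Section~\ref{sec:proofB}. Throughout, $\ZZ_2$ and $\QQ_2$ denote the $2$-adic integers and numbers.

\section{Signed triangulations and their arrangements}\label{sec:def}

\subsection{Signatures}

Let $Y$ be a triangulated closed connected $3$-manifold, with vertices $1,\dots,N$ and edge set $E$. We assume that $Y$ is \emph{flag}, which means that pairwise adjacent vertices always span a simplex. Each triangle lies in exactly two tetrahedra, and the link of each vertex is a $2$-sphere.

\begin{de}
A \emph{signature} of $Y$ is a map $\varepsilon:E\to\{\pm1\}$ such that $\varepsilon_{ij}\varepsilon_{jk}\varepsilon_{ik}=1$ for every triangle $ijk$. Its class in $H^1(Y;\ZZ/2\ZZ)$ is denoted by $[\varepsilon]$.
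\end{de}

Let $U_\varepsilon\subset\CC\PP^{N-1}$ be the complement of the hyperplanes
\[
x_j=\varepsilon_{ij}x_i,\qquad ij\in E,
\]
and put $G_\varepsilon=\pi_1(U_\varepsilon)$. Let $\A_\varepsilon$ be the section of these hyperplanes by a generic plane defined over $\QQ$.

\begin{propo}\label{prop:comb}
The arrangement $\A_\varepsilon$ has $|E|$ lines and one triple point for each triangle of $Y$. Its other singular points are double. In particular, its combinatorics does not depend on $\varepsilon$. Its group is $G_\varepsilon$.
\end{propo}

\begin{proof}
Three edges form either a forest or a cycle. In the first case their equations are independent. In the second case they bound a triangle of $Y$, and their equations are dependent because $\varepsilon$ is a signature. The last assertion is the Zariski--Lefschetz theorem~\cite{HL}: a generic plane section of a hypersurface complement has the same fundamental group.
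\end{proof}

\subsection{Invariance of the class of a signature}

Let $Q_\varepsilon$ be the pro-$2$ completion of $G_\varepsilon/\gamma_4$.

\begin{thm}\label{thm:inv}
Assume that $H^1(Y;\QQ)=0$. For two signatures $\varepsilon$ and $\varepsilon'$, the following are equivalent:
\begin{enumerate}
\item a simplicial automorphism of $Y$ sends $[\varepsilon]$ to $[\varepsilon']$;
\item $G_\varepsilon\simeq G_{\varepsilon'}$;
\item $Q_\varepsilon\simeq Q_{\varepsilon'}$.
\end{enumerate}
\end{thm}

Under (1), a signed permutation of the coordinates maps $U_\varepsilon$ to $U_{\varepsilon'}$. So (1) implies (2), which implies (3). The remaining implication is proved in Section~\ref{sec:proofA}.

\section{Zariski pairs with double and triple points}\label{sec:ZP}

\subsection{An explicit pair}

The boundary of the $600$-cell is a flag triangulation of $S^3$ with $720$ edges, in which antipodal vertices are at distance five. Its quotient by the antipodal map is therefore a flag triangulation of $\RR\PP^3$. The two classes of $H^1(\RR\PP^3;\ZZ/2\ZZ)$ give the following.

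\begin{cor}
There is a Zariski pair of $360$ lines over $\QQ$, with only double and triple points and with non-isomorphic fundamental groups.
\end{cor}

\subsection{Exponentially large families}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y_k$ be the barycentric subdivision of a connected sum of $k$ copies of a fixed triangulation of $\RR\PP^3$. It is flag, and it has at most $Ck$ simplices for some constant $C$. Moreover $H^1(Y_k;\QQ)=0$ and $H^1(Y_k;\ZZ/2\ZZ)$ has $2^k$ elements. An automorphism of $Y_k$ is determined by its restriction to one tetrahedron, so there are at most $24Ck$ automorphisms. By Theorem~\ref{thm:inv}, the groups $Q_\varepsilon$ fall into at least $2^k/(24Ck)$ isomorphism classes.

Take $k=\lfloor n/C\rfloor$ and add generic rational lines until there are $n$ lines. The complement of $\A$ and one generic line is a generic affine plane section of the complement of the cone over $\A$, which is $M(\A)\times\CC^*$. So each new line multiplies the group by $\ZZ$. It remains to cancel these factors. Suppose that $Q_\varepsilon\times\ZZ_2^s\simeq Q_{\varepsilon'}\times\ZZ_2^s$, and divide by the closed subgroups generated by $2^m$-th powers. The quotients are finite, so the Krull--Schmidt theorem shows that the corresponding quotients of $Q_\varepsilon$ and $Q_{\varepsilon'}$ are isomorphic for all $m$. Passing to the limit gives $Q_\varepsilon\simeq Q_{\varepsilon'}$.
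\end{proof}

\begin{rmk}\label{rmk:upper}
The $n$-tuples of linear forms with a given combinatorics form a Zariski open subset of a subvariety of $\CC^{3n}$ defined by cubics. By B\'ezout's inequality, it has at most $3^{3n}$ irreducible components. By Randell's isotopy theorem~\cite{Ran89}, the complement is constant up to diffeomorphism in a connected family with constant combinatorics. This gives the bound $27^n$.
\end{rmk}

\subsection{The pairs detected by the chamber weight}

In~\cite[\S2.2]{GV}, Guerville-Ball\'e and Viu-Sos define rational arrangements $\A^{1,1}$ and $\A^{1,-1}$ of $13$ lines, and prove that they form a Zariski pair. Their multiple points are $15$ triple points, which lie on three lines meeting pairwise in double points. So Theorem~\ref{thm:B} applies.

\begin{cor}
The members of the Zariski pair $(\A^{1,1},\A^{1,-1})$ have homotopy equivalent complements. They have isomorphic groups, the same characteristic varieties, and homotopy equivalent Milnor fibers.
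\end{cor}

For the last point, recall that the Milnor fiber is the cyclic cover of the complement defined by sending every meridian to $1\in\ZZ/13\ZZ$.

\section{Proof of the invariance theorem}\label{sec:proofA}

\subsection{Isotropic planes}

For every $\varepsilon$, the meridians identify $H^1(U_\varepsilon;\ZZ)$ with
\[
H=\Big\{a\in\ZZ^E \;\Big|\; \sum_e a_e=0\Big\}.
\]
For a triangle $T$, let $R_T\subset H$ consist of the vectors supported on the edges of $T$. For a tetrahedron $K$, let $H_K\subset H$ consist of the vectors supported on the edges of $K$, and let $R_K\subset H_K$ consist of those which take equal values on opposite edges. The $R_T$ and $R_K$ are direct summands of $H$ of rank two. The group $H_K$ has rank five and is generated by the four $R_T$ with $T\subset K$. We keep the same names after extending scalars.

A plane of $H\otimes\QQ_2$ is \emph{isotropic} if the cup product vanishes on it. The next lemma is known for braid arrangements~\cite{CS}.

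\begin{lem}\label{lem:planes}
The isotropic planes are the $R_T$ and the $R_K$. If $R$ is one of them and $u\cup R=0$, then $u\in R$.
\end{lem}

\begin{proof}
Let $a,b$ be independent, and put $v_e=(a_e,b_e)$. By the Orlik--Solomon description of the cohomology ring~\cite{OS}, the equality $a\cup b=0$ is equivalent to the following condition: whenever $v_e$ and $v_f$ are independent, $e$ and $f$ lie in a triangle whose three vectors have sum zero. The planes $R_T$ and $R_K$ satisfy it.

Conversely, the condition provides a triangle, say $123$, with pairwise independent vectors of sum zero. If all other vectors vanish, the plane is $R_{123}$. Any other nonzero vector is independent of two of these three, so its edge meets the triangle. Call this edge $14$. It is disjoint from $23$, so $v_{14}$ is parallel to $v_{23}$. Hence $124$ and $134$ are triangles with sum zero, and $K=1234$ is a tetrahedron. In the same way $v_{24}$ and $v_{34}$ are parallel to $v_{13}$ and $v_{12}$. Comparing the three sums shows that opposite edges of $K$ carry equal vectors. A further edge with a nonzero vector would meet all four sides of a quadrilateral of $K$, which is impossible. So the plane is $R_K$.

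Finally, if $u\cup R=0$ and $u\notin R$, then $R+\QQ_2u$ contains infinitely many isotropic planes, a contradiction.
\end{proof}

\begin{propo}\label{prop:rigid}
A linear automorphism $\Phi$ of $H\otimes\QQ_2$ which permutes the isotropic planes is a scalar multiple of the map induced by a simplicial automorphism of $Y$.
\end{propo}

\begin{proof}
The \emph{quintuple} of a tetrahedron $K$ consists of $R_K$ and the four $R_T$ with $T\subset K$. We claim that the sum of three distinct isotropic planes fails to be direct exactly when they belong to one quintuple. One direction holds because $\dim H_K=5$.

For the other, note that the support of a nonzero vector of $R_T$ has at least two edges, and that of a nonzero vector of $R_K$ contains a quadrilateral. So distinct planes meet only in $0$. A relation between three planes therefore has three nonzero terms, and each support lies in the union of the other two. If the three simplices are triangles, they meet pairwise in three distinct edges, so they are faces of one tetrahedron. Suppose that one simplex is a tetrahedron $K$. To cover a quadrilateral of $K$, the other two must meet $K$ in two distinct triangles. If they are a tetrahedron $K'$ and a triangle $T$, the same argument for $K'$ gives $T=K\cap K'$, a contradiction. If both are tetrahedra, we find five pairwise adjacent vertices, which is impossible in $Y$. So both are faces of $K$, and the claim holds.

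Two quintuples share at most one plane. By the claim, $\Phi$ thus permutes the quintuples. It also permutes the $R_T$, since these are the planes lying in two quintuples. So for each $K$ there is a simplicial isomorphism $\sigma_K$ from $K$ to a tetrahedron of $Y$ which acts like $\Phi$ on the set of the four planes $R_T$, $T\subset K$.

Write $K=1234$. The map $\sigma_K^{-1}\Phi$ preserves $R_{123}\cap(R_{124}+R_{134})$, which is the line of $R_{123}$ given by $a_{23}=0$. By symmetry it preserves three lines of each $R_T$, so it is a scalar on each $R_T$. The relations between three planes force the four scalars to be equal. Hence $\Phi=c_K\sigma_K$ on $H_K$.

No nontrivial permutation of a triangle $T$ acts on $R_T$ as a scalar. So if $K\cap K'=T$, then $\sigma_K=\sigma_{K'}$ on $T$ and $c_K=c_{K'}$. As $Y$ and its vertex links are connected manifolds, the $c_K$ are equal and the $\sigma_K$ glue to a simplicial map. The same construction for $\Phi^{-1}$ gives its inverse. We conclude because the $H_K$ generate $H$.
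\end{proof}

\subsection{Maps to free groups}

For a triangle or tetrahedron $s$, let $X_s$ be the space of families $(y_i)_{i\in s}$ of distinct complex numbers, modulo the affine group of $\CC$. Let $m$ be the largest vertex of $s$, put $\varepsilon_{mm}=1$, and define
\[
\pi_s:U_\varepsilon\longrightarrow X_s,\qquad y_i=\varepsilon_{im}x_i .
\]
This is well defined, since
\begin{equation}\label{eq:diff}
y_j-y_i=\varepsilon_{jm}(x_j-\varepsilon_{ij}x_i).
\end{equation}
The maps $\pi_s$ commute with the forgetful maps $X_K\to X_T$. The winding numbers of the differences $y_j-y_i$ identify $H_1(X_s;\ZZ)$ with the integer functions on the edges of $s$, modulo constants. Accordingly $\pi_T^*$ and $\pi_K^*$ identify $H^1(X_T)$ with $R_T$ and $H^1(X_K)$ with $H_K$.

Each $X_T$ is a sphere with three punctures. So $X_K$ has five maps $p_1,\dots,p_5$ to such spheres $X_1,\dots,X_5$: the four forgetful maps and the cross-ratio. In cohomology, their images are the five planes of the quintuple of $K$.

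Let $F$ be the free pro-$2$ group on two generators $x,y$.

\begin{lem}\label{lem:inner}
Let $h,h':Q_\varepsilon\to F/\gamma_4$ be continuous morphisms which induce the same map $(a,b)$ to $F/\gamma_2=\ZZ_2^2$. Assume that $a,b$ is a basis of one of the lattices $R_T$, $R_K$. Then $h\equiv gh'g^{-1}$ modulo $\gamma_3$ for a unique $g\in F/\gamma_2$.
\end{lem}

\begin{proof}
The group $\gamma_2/\gamma_4$ is abelian, with basis $z=[x,y]$, $[x,z]$, $[y,z]$. Write $h'(s)h(s)^{-1}=(u(s),v_1(s),v_2(s))$ in this basis. This function is a crossed homomorphism for the action by conjugation. So $u$ is a morphism, and
\[
v_1(st)=v_1(s)+v_1(t)+a(s)u(t),\qquad v_2(st)=v_2(s)+v_2(t)+b(s)u(t).
\]
Hence $a\cup u=b\cup u=0$ in the cohomology of $G_\varepsilon$, and so in that of $U_\varepsilon$. By Lemma~\ref{lem:planes}, $u$ is a $\ZZ_2$-combination of $a$ and $b$. Conjugating $h'$ by $x^\mu y^\nu$ adds $\mu b-\nu a$ to $u$, and the result follows.
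\end{proof}

Let $\Pi$ be the pro-$2$ completion of $\pi_1(X_K)/\gamma_3$. We still write $p_r$ for the induced map from $\Pi$ to the pro-$2$ completion of $\pi_1(X_r)/\gamma_3$.

\begin{lem}\label{lem:five}
Let $\psi,\psi':Q_\varepsilon\to\Pi$ be morphisms which induce the same surjection onto $H_1(X_K;\ZZ_2)$. Assume that $p_r\psi=g_r(p_r\psi')g_r^{-1}$ with $g_r\in H_1(X_r;\ZZ_2)$, for $r=1,\dots,5$. Then there is $g\in H_1(X_K;\ZZ_2)$ such that $p_r(g)=g_r$ for all $r$.
\end{lem}

\begin{proof}
We first recall the five-term relation. Let $A,B,C\in\ZZ^E$ be the sums of the three pairs of opposite edges of $K$. The form $A\wedge B+B\wedge C+C\wedge A$ generates $\Lambda^2R_K$. Expanding it gives the sum, over the four faces $T$, of the generators $a\wedge b+b\wedge c+c\wedge a$ of $\Lambda^2R_T$, where $a,b,c$ are the edges of $T$ occurring in $A,B,C$. So there are generators $\omega_r$ of $\Lambda^2H^1(X_r;\ZZ)$ such that $\sum_rp_r^*\omega_r=0$.

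Consider the linear map
\[
S:\bigoplus_{r=1}^5H_1(X_r;\ZZ_2)\longrightarrow H^1(X_K;\ZZ_2),\qquad
(g_r)\longmapsto\sum_r\omega_r\big(g_r,p_r(\,\cdot\,)\big).
\]
It is onto, so its kernel has rank five. By the five-term relation, this kernel contains the image of $H_1(X_K;\ZZ_2)$ under $(p_r)$. That image is a direct summand of rank five, because the five planes generate $H_K$. So it is equal to $\ker S$.

Use $\omega_r$ to identify the commutator subgroup of the target of $p_r$ with $\ZZ_2$. Then $p_r$ sends $[s,t]\in\Pi$ to $p_r^*\omega_r(s,t)$. Hence $\sum_rp_r$ vanishes on the commutator subgroup of $\Pi$. For $t\in Q_\varepsilon$, the element $\psi(t)\psi'(t)^{-1}$ lies in this subgroup, and its image under $p_r$ is $\omega_r(g_r,p_r\psi(t))$. Therefore $(g_r)\in\ker S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

Let $\phi:Q_\varepsilon\to Q_{\varepsilon'}$ be an isomorphism. Two classes $a,b\in H\otimes\ZZ_2$ have zero cup product if and only if the map $(a,b)$ lifts to the Heisenberg group $F/\gamma_3$. So $\phi^*$ permutes the isotropic planes. By Proposition~\ref{prop:rigid}, after transforming $\varepsilon'$ by an automorphism of $Y$, we may assume that $\phi^*$ is a scalar in $\ZZ_2^*$.

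The hyperplanes are defined over $\QQ$. So a rational base point gives an action of $\operatorname{Gal}(\overline\QQ/\QQ)$ on $Q_\varepsilon$, which multiplies the classes of the meridians by the cyclotomic character. This character maps onto $\ZZ_2^*$. We may thus assume that $\phi^*$ is the identity of $H\otimes\ZZ_2$. Write $\varepsilon'_{ij}=(-1)^{d_{ij}}\varepsilon_{ij}$. We must show that the cocycle $d$ is a coboundary modulo $2$.

\smallskip
\emph{A function on the edges of each triangle.} Take $o=(1:2:\cdots:N)$ as base point of both $U_\varepsilon$ and $U_{\varepsilon'}$, and write $\pi'_s$ for the maps attached to $\varepsilon'$. Let $\alpha$ be a path in $X_s$ from $\pi_s(o)$ to $\pi'_s(o)$. Its ends are real configurations. So the variation of $\frac1\pi\arg(y_j-y_i)$ along $\alpha$ defines an integer function $w(\alpha)$ on the edges of $s$, modulo constants. Composing $\alpha$ with a loop adds twice the class of that loop to $w(\alpha)$.

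Let $T$ be a triangle. Apply Lemma~\ref{lem:inner} to $h=\pi_{T*}$ and $h'=\alpha(\pi'_{T*}\phi)\alpha^{-1}$. We get a class $g(\alpha)\in H_1(X_T;\ZZ_2)$, and composing $\alpha$ with a loop subtracts the class of that loop from $g(\alpha)$. Hence
\[
w_T=w(\alpha)+2g(\alpha)
\]
does not depend on $\alpha$. It is a $\ZZ_2$-valued function on the edges of $T$, modulo constants. At $o$ we have $x_j\pm x_i>0$ for $i<j$. So if $T$ has vertices $i<j<k$, formula~\eqref{eq:diff} gives
\begin{equation}\label{eq:parity}
w_T(ij)-w_T(jk)\equiv d_{jk},\qquad w_T(ik)-w_T(jk)\equiv0\pmod 2 .
\end{equation}

\emph{Gluing.} Let $K$ be a tetrahedron and choose $\alpha$ in $X_K$. By Lemma~\ref{lem:inner}, the morphisms $\pi_{K*}$ and $\alpha(\pi'_{K*}\phi)\alpha^{-1}$ satisfy the hypothesis of Lemma~\ref{lem:five}. Let $g$ be the resulting class. Then $w(\alpha)+2g$ is a function on the edges of $K$ whose restriction to each face $T$ is $w_T$, modulo constants.

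Fix a vertex $i$. The differences $w_{ijk}(ij)-w_{ijk}(ik)$ define a $1$-cochain on the link of $i$, and we have just shown that it is a cocycle. The link is a $2$-sphere. So there are $b_i(j)\in\ZZ_2$, indexed by the neighbours $j$ of $i$, such that
\[
w_{ijk}(ij)-w_{ijk}(ik)=b_i(j)-b_i(k)
\]
for every triangle $ijk$. Put $z(i,j)=b_i(j)-b_j(i)$. Adding the three equations of a triangle shows that $z$ is a $1$-cocycle on $Y$ with values in $\ZZ_2$.

By~\eqref{eq:parity}, the same equations are solved modulo $2$ by $b_i(j)=d_{ij}$ for $i<j$ and $b_i(j)=0$ for $i>j$. Since links are connected, two solutions differ by a constant at each vertex. So the reduction of $z$ is cohomologous to $d$. But $H^1(Y;\ZZ_2)=0$, because $H_1(Y;\ZZ)$ is finite. Hence $[\varepsilon]=[\varepsilon']$.\qed

\section{Triple points on a triangle: proof of Theorem~\ref{thm:B}}\label{sec:proofB}

We first reduce the theorem to the change of a single sign. We then realize this change by cutting the complement and regluing it with a twist. Finally we remove the twist from a presentation.

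\subsection{The graph of the arrangement}

Let the three lines be $V_1:x=0$, the line at infinity $V_2$, and $V_3:y=0$. Every other line $a$ has an equation $y=p_a+q_ax$ with $p_aq_a\neq0$. Put $(u_1,u_2,u_3)=(p_a,\,1/q_a,\,q_a/p_a)$, so that $u_1u_2u_3=1$. Two such lines meet on $V_c$ exactly when they have the same $u_c$. In that case we join them by an edge of colour $c$. The resulting graph is simple, and a vertex has at most one edge of each colour. We attach a half-edge wherever a colour is missing.

For a connected component $C$, let $T_C$ be the group of maps $u$ from its edges and half-edges to $\CC^*$ whose product is $1$ at each vertex. The realizations of the combinatorics with the given triangle form a Zariski open subset of $\prod_CT_C$.

Choose a rooted spanning tree of $C$, and eliminate its edges using the equations at the vertices other than the root. If $C$ has a half-edge, put the root there. We then see that $T_C$ is a torus. Otherwise the remaining equation is $\chi^2=1$, where $\chi=\prod_eu_e$. In the remaining variables, $\chi$ has exponent $\pm1$ at the edges which close an odd cycle, and exponent $0$ at the others. So $T_C$ is connected if $C$ is bipartite. If not, it has two components, given by the \emph{sign} $\chi=\pm1$.

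Realizations with the same signs therefore have diffeomorphic complements, by Randell's isotopy theorem. The components $C$ can be moved independently by diagonal maps of the plane, and a generic such move creates no new incidence. So it is enough to compare two realizations $\A$ and $\A'$ of our choice which have signs $+1$ and $-1$ on one component $C$, and the same prescribed signs on the others. The graph $C$ is then cubic and not bipartite.

Let $W$ be the space of real functions $z$ on the edges of $C$ whose sum is zero at each vertex. The identity component of $T_C$ is $\exp(W\otimes\CC)$, and it contains a realization. Hence
\begin{equation}\label{eq:star}
\text{distinct edges $e,f$ of the same colour define distinct linear forms $z_e,z_f$ on $W$.}
\end{equation}
Call an edge $e$ \emph{extremal} if some $z\in W$ satisfies $z_e<z_f$ for all the other edges $f$ of its colour.

\begin{lem}\label{lem:edge}
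There is an induced path $l,i,j,k$ in $C$ whose middle edge $ij$ is extremal and whose two other edges have the same colour.
\end{lem}

\begin{proof}
A \emph{cut pair} is a pair of edges of the same colour which is the whole boundary of a set of vertices. We claim that if $e$ is not extremal, then $2z_e=z_f+z_g$ on $W$ for some cut pair $f,g$ of the colour of $e$.

Indeed, the form $z_e$ is then a convex combination of the other forms of its colour. So there is a function $\psi$ on the vertices whose sum over the ends of an edge is $1$ for $e$, is at most $0$ for the other edges of that colour, and is $0$ for the other colours. Let $s>0$ be the larger of its values at the ends of $e$. Replace $\psi$ by $1$ where $\psi\geq s$, by $-1$ where $\psi\leq-s$, and by $0$ elsewhere. The new edge sums $n_f$ satisfy $n_e\in\{1,2\}$, and they satisfy the same conditions as before on the other edges. We have $\sum n_fz_f=0$ on $W$. Also $\sum n_f=0$, because each colour is a perfect matching. By~\eqref{eq:star}, this relation can only be $2z_e=z_f+z_g$ with $f\neq g$. As $f$ and $g$ are the edges with an odd sum, they form the boundary of the support of the new function. This proves the claim.

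Suppose that there is a cut pair. Take a generic $z\in W$. Among the edges of that colour which belong to cut pairs, let $e=ij$ minimize $z_e$. By the claim, $e$ is extremal. Extend it on both sides by edges of a second colour, to get a path $l,i,j,k$. A chord of this path crosses the cut, so it is the other edge of the cut pair and joins $l$ to $k$. This happens for at most one choice of the second colour, and we use the other choice.

Suppose now that there is no cut pair, so that every edge is extremal. Assume for a contradiction that every two-coloured path with three edges has a chord. If $C$ has no triangle, the ends of every such path are adjacent. A two-coloured cycle is then a square, or a hexagon with its three long diagonals. If there is such a hexagon, $C=K_{3,3}$. If not, the three matchings are commuting involutions and $C$ is the cube. Both graphs are bipartite, which is excluded.

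So $C$ has a triangle $A_1A_2A_3$. Let $A_cB_c$ be its outgoing edge of colour $c$, and let $\alpha_c$ be the value of $z\in W$ on it. The side of colour $c$ then has the value $\alpha_c-\frac12(\alpha_1+\alpha_2+\alpha_3)$. If the $B_c$ all coincide, this value is $\alpha_c$, contrary to~\eqref{eq:star}. If exactly two coincide, there is a cut pair. If they are distinct, the only possible chord of the two-coloured path $A_3,A_1,B_1,k$ forces $k=B_3$. By symmetry the $B_c$ form a second triangle. Its sides have the same values as those of the first, again contrary to~\eqref{eq:star}.
\end{proof}

\subsection{Cutting and regluing}

After renumbering the $V_c$, we may assume that $ij$ has colour $1$ and that $li$ and $jk$ have colour $3$. Choose an integral $z\in W$ which is injective on each colour and whose minimum on colour $1$ is at $ij$. Positive real points are Zariski dense in the identity component of $T_C$, so one of them, $u^0$, is a realization. Then so is $u=u^0\lambda^z$ for all large $\lambda>0$. We take it for the lines of $C$ in $\A$.

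Name $i$ and $j$ so that $q_i<q_j$, and rescale the coordinates so that $j$ is the line $y=1+x$. Then $p_i=1$. As $\lambda\to\infty$, we have $q_i\to0$, and $p_a\to\infty$ for $a\neq i,j$. The ratio of two distinct $p_a$, or of two distinct $q_a$, tends to $0$ or $\infty$. The line $a$ meets $V_3$ at $x=-\xi_a$, where $\xi_a=p_a/q_a$. We have $\xi_j=\xi_k=1$. Every other line of $C$ is either \emph{early}, with $\xi_a\to0$, or \emph{late}, with $\xi_a\to\infty$. The lines $i$ and $l$ are late.

Since $C$ is connected and not bipartite, there is a real function $\eta$ on its edges whose sum is $-1$ at $i$ and $0$ at the other vertices. Subtracting a constant on each colour, we may assume that it vanishes on the edges at $j$. Multiply each $u_f$ by $\exp(2\pi\sqrt{-1}\,\theta\eta_f)$, but give the line $i$ the coefficient $p_i=\exp(2\pi\sqrt{-1}\,\theta)$. This defines a family $\A_\theta$ in which only the triple point $V_1\cap i\cap j$ is released. It is restored at $\theta=\pm1$. There the sign of $C$ is $-1$, since $\sum\eta_f=-\frac12$.

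Apart from $i\cap j$, the modulus of the abscissa of each intersection of two lines of $C\cup\{V_3\}$ has a limit in $[0,\infty]$, uniformly in $\theta$. Fix $r\geq3$ different from all these limits, and take $\lambda$ large. Then $i\cap j$ stays in $|x|<r$, and no two of these lines meet over $|x|=r$. On this circle, $|y|$ is close to $1$ on the line $i$, and is at least $2$ on the other lines of $C$.

Take a bidisc $\{|x|\leq R,\ |y|\leq R'\}$, with $R'\gg R>r$, which contains the affine singular points of $C\cup\{V_1,V_3\}$ throughout the motion. Put the other components in general position and dilate them, so that they miss the bidisc and have no singular point over $0<|x|\leq R$.

Let $\A^*_\theta$ be obtained from $\A_\theta$ by resetting $p_i=1$. An unwanted concurrence in $\A_\theta$ or $\A^*_\theta$ is a proper algebraic condition on the connected complex torus in which our path moves. We avoid these conditions by a small perturbation of the path, and call its end $\A'$.

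The family $\A_\theta$ is equisingular over $|x|\geq r$, and $\A^*_\theta$ is equisingular over $|x|\leq r$. Both go from $\A$ to $\A'$. By the isotopy lemma, $M(\A')$ is obtained by cutting $M(\A)$ along $|x|=r$ and regluing by a fibre-preserving homeomorphism. In the fibre $x=r$, the two motions differ only in that the puncture $i$ turns once around $y=0$. So on this fibre the gluing map is a full twist of the punctures $i$ and $V_3$. Its sign is ours to choose, by letting $\theta$ go to $1$ or to $-1$.

\subsection{The presentations}

A \emph{move} on a presentation replaces one relator by a word which is conjugate to it, or to its inverse, modulo the other relators. It does not change the homotopy type of the presentation complex. We write $[a,b,c]$ for two relators expressing $abc=bca=cab$.

We use the standard description of the complement from the projection to $x$~\cite{Lib,Ran82}. Over a small punctured disc around $x=0$, the complement has the homotopy type of a mapping torus. Every other affine singular point, of multiplicity $m$, adds $m-1$ two-cells attached along its Zariski--van Kampen relators.

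For $\A$, the singular fibres over $|x|\leq R$ are real. We identify the other fibres through the upper half-disc, with base point $y=-R'\sqrt{-1}$. In the fibre over a small $x>0$, we take the standard clockwise meridians of the real punctures, and complete them to a basis by loops outside the bidisc. We denote the meridian of a line by the name of that line, and that of $V_3$ by $v$.

The relators are read by following the real axis, as follows. Suppose that we pass a singular point from right to left, and that its lines carry the labels $a,b$ or $a,b,c$, in order of increasing slope. Then the relators are $[a,b]$ or $[a,b,c]$, and the labels become
\begin{equation}\label{eq:sweep}
a,\qquad aba^{-1},\qquad (ab)c(ab)^{-1}.
\end{equation}
Modulo the relators, only the middle line of a triple point changes its label. Over $0<x\leq R$ there are only double points. So they give the commutators $[a,b]$ with $p_a<p_b$ and $q_a>q_b$.

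The fibre $x=0$ adds a generator $t$, with relations $t^{-1}wt=\beta(w)$. Here $\beta(v)=v$. For each edge $ab$ of colour $1$ with $q_a<q_b$, the map $\beta$ acts on $a$ and $b$ by $w\mapsto(ab)w(ab)^{-1}$. Just left of $x=0$, the labels of these two lines are
\[
\tilde a=a,\qquad \tilde b=aba^{-1}=\beta(b).
\]

Let $\Rin$ and $\Rout$ be the relators coming from $|x|<r$ and from $|x|>r$. For $0<x\leq r$, the first two punctures in the bidisc are $v$ and $i$. So, for a suitable sign, the twist acts by the automorphism $\varphi$ given by
\[
\varphi(v)=c^{-1}vc,\qquad\varphi(i)=c^{-1}ic,\qquad\text{where }c=vi,
\]
which fixes $c$ and all the other generators. Hence $M(\A)$ and $M(\A')$ are homotopy equivalent to the complexes with relators
\[
\Rin\cup\Rout\qquad\text{and}\qquad\varphi(\Rin)\cup\Rout .
\]

We may simplify $\Rin$ by moves within $\Rin$ before applying $\varphi$. Going from $0$ to $-r$, we first meet the crossings whose steepest line is early. In particular, each early pair of colour $3$ crosses $i$ and $j$, and then meets $V_3$. Next, near $x=-1$, we meet the crossings whose steepest line is $k$. In particular, $k$ crosses $i$ and immediately afterwards meets $j$ on $V_3$. So $\Rin$ becomes the following list:
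\begin{enumerate}
\item[(I)] $t^{-1}wt=\beta(w)$, for $w=v,i,j$;
\item[(II)] $[i,\tilde k]$ and $[v,\tilde\jmath,\tilde k]$, where $\tilde\jmath=iji^{-1}$;
\item[(III)] $[i,\tilde a]$, $[i,\tilde b]$, $[\tilde\jmath,\tilde a]$, $[\tilde\jmath,\tilde b]$ and $[v,\tilde a,\tilde b]$, for each early pair $a,b$ with $q_a<q_b$;
\item[(IV)] relators fixed by $\varphi$.
\end{enumerate}
To eliminate $v$ from the relators in (IV), we have rewritten the label $v\tilde av^{-1}$ of an early line as $\tilde b^{-1}\tilde a\tilde b$.

We put (II) in one of two forms. Suppose first that $k$ and $l$ meet over $x>0$ and that $\tilde k\neq k$. Conjugation by $t$ turns (II) into $[j^{-1}ij,k]$ and $[v,j,k]$, that is, into
\begin{equation}\label{eq:II1}
[i,\kappa],\quad[v,\kappa,J],\qquad\text{with }J=j,\ \kappa=jkj^{-1}.
\end{equation}
In all other cases we keep
\begin{equation}\label{eq:II2}
[i,\kappa],\quad[v,J,\kappa],\qquad\text{with }J=\tilde\jmath,\ \kappa=\tilde k .
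\end{equation}
Here $vJi=cj$, so we may take the three relators of~\eqref{eq:II2} to be $[i,\kappa]$, $[\kappa v,J]$ and $[cj,\kappa]$. The last one is fixed by $\varphi$.

\subsection{Removing the twist}

\begin{lem}\label{lem:comm}
Let $v,i,g,J,\kappa$ be elements of a group which satisfy the relations $[v,i,g]$, $[i,\kappa]$, $[g,\kappa]$, $[g,J]$, and one of $[v,J,\kappa]$, $[v,\kappa,J]$. Put $J_n=i^nJi^{-n}$. Then $g$ commutes with $J_n$, and $v$ commutes with $J_nJ_{n+1}^{-1}$, for all $n\in\ZZ$.
\end{lem}

\begin{proof}
One of $\kappa v$, $v\kappa$ commutes with $J$. Call it $s$. Conjugation by $s$ acts on $\langle i,g\rangle$ as conjugation by $(ig)^{-1}$. So $J$ commutes with all the conjugates of $g$ by powers of $ig$. These generate the normal closure $D$ of $g$ in $\langle i,g\rangle$. Hence each $J_n$ commutes with $D$, and in particular with $g$. Since $si^ns^{-1}\in i^nD$, each $J_n$ also commutes with $s$.

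Likewise, $gv$ commutes with $i$, and acts on $\langle J,\kappa\rangle$ as conjugation by $(J\kappa)^{-1}$ or $(\kappa J)^{-1}$. So $i$ commutes with the normal closure of $\kappa$ in $\langle J,\kappa\rangle$. Thus $J_n^{-1}\kappa J_n=J^{-1}\kappa J$ for all $n$, and $\kappa$ commutes with $J_nJ_{n+1}^{-1}$. As $s$ does too, so does $v$.
\end{proof}

We now transform $\varphi(\Rin)\cup\Rout$ into $\Rin\cup\Rout$ by moves.

\smallskip
\emph{Step 1: the relators} (III). Modulo $[i,\tilde a]$ and $[i,\tilde b]$, the others can be written $[j,\tilde a]$, $[j,\tilde b]$ and $[c,\tilde a,\tilde b]$, which are fixed by $\varphi$. The images of the first two say that $i$ commutes with $c\tilde ac^{-1}$ and $c\tilde bc^{-1}$. Modulo $[c,\tilde a,\tilde b]$, these elements are the conjugates of $\tilde a$ and $\tilde b$ by $(\tilde a\tilde b)^{-1}$. They form a basis of the free group on $\tilde a,\tilde b$, and each Nielsen transformation of that basis is a move. This restores (III).

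\smallskip
\emph{Step 2: the relators} (II). Put $g=\tilde l$. We claim that the relations
\begin{equation}\label{eq:g}
[v,i,g],\qquad[g,j],\qquad[g,\kappa]
\end{equation}
follow from (III), (IV) and $\Rout$, together with $[cj,\kappa]$ in case~\eqref{eq:II2}.

Apply~\eqref{eq:sweep}, without simplifying, at the two points which give (II). The label of $j$ becomes $cjc^{-1}$, that of $k$ becomes $(cj)\tilde k(cj)^{-1}$, and no other label changes. At the remaining crossings over $x>-r$, the steepest line is $k$, so only its label can change. Therefore, modulo the allowed relators, the labels of $V_3,i,l,j$ at $x=-r$ are $v,i,g,cjc^{-1}$. In case~\eqref{eq:II2}, the label of $k$ there is $\kappa$. The point $V_3\cap i\cap l$ now gives $[v,i,g]$. The line $l$ is the steepest at this point, so it keeps its label.

Since the path $l,i,j,k$ is induced, $l$ meets $j$ and $k$ in double points off the triangle. Suppose that $l$ meets $a\in\{j,k\}$ over $x>0$. As $\xi_l>\xi_a$, this means that $p_a<p_l$ and $q_a>q_l$. The word $g$ is either $l$, or $mlm^{-1}$ with $p_m=p_l$ and $q_m<q_l$. In the latter case $m$ also meets $a$ over $x>0$. So $g$ commutes with $a$. If instead $l$ meets $j$ over $x<0$, then $g$ commutes with $cjc^{-1}$. It also commutes with $c$, hence with $j$. If $l$ meets $k$ over $x<0$, we are in case~\eqref{eq:II2}, and this point gives $[g,\kappa]$. In every case we obtain~\eqref{eq:g}.

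The relations $[v,i,g]$ give $\varphi(v)=gvg^{-1}$ and $\varphi(i)=gig^{-1}$. By~\eqref{eq:g}, we thus have $\varphi(w)=gwg^{-1}$ for every word $w$ in $v,i,j,\kappa$. So each relator of (II) which is not fixed by $\varphi$ is restored by one move.

\smallskip
\emph{Step 3: the relators} (I). We work modulo all the other relators. Lemma~\ref{lem:comm} applies once we know $[g,J]$. In case~\eqref{eq:II1}, this is part of~\eqref{eq:g}. In case~\eqref{eq:II2}, $J$ commutes with $igi^{-1}$, and conjugation by $\kappa v$ fixes $J$ and sends $igi^{-1}$ to $g$.

We check that $\varphi\beta(w)=\beta\varphi(w)$ for every word $w$ in $v,i,j$. For $w=j$, this says that $g$ commutes with $iji^{-1}$, which holds by the lemma. For $w=v$, it says that $i^{-1}vi=\beta(i)^{-1}v\beta(i)$. This holds because, by the lemma, $v$ commutes with
\[
\beta(i)i^{-1}=(iji^{-1})(i^2ji^{-2})^{-1}.
\]
Finally, both $\varphi$ and $\beta$ fix $vij$.

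The images of (I) are $t^{-1}\varphi(w)t=\varphi\beta(w)$. We may therefore replace them by $t^{-1}w't=\beta(w')$, where $w'$ runs over the basis $\varphi(v),\varphi(i),j$ of the free group on $v,i,j$. Nielsen transformations of this basis are moves, and they restore (I).

\smallskip
The moves do not affect the generators, which are meridians of the lines other than $V_2$. The isotopies and the twist also preserve the classes of the meridians. This completes the proof of Theorem~\ref{thm:B}.\qed

\subsection{Conclusion}

Rational Zariski pairs with only double and triple points thus show two opposite behaviours. Some have homotopy equivalent complements, while others are separated by a finite $2$-group. We have not tried to minimize the number of lines in the second case, and the following question remains open.
\begin{center}
\emph{What is the least number of lines of a rational pair with only double\\ and triple points and with non-isomorphic fundamental groups?}
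\end{center}

\end{document}
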